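\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\M}{{\mathbb M}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\pr}{{\rm pr}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Moving cycles with ample modulus]
{A short proof of the moving lemma for cycles with ample modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the moving lemma of Krishna and Park for higher Chow
groups of projective schemes with very ample modulus. It uses one explicit
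homotopy, whose modulus condition follows from the ultrametric inequality, and
one general position lemma. The proof works equally well when the modulus is
only ample.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

To pull back an algebraic cycle, one must first move it into good position.
Chow \cite{Chow} did this for ordinary cycles (see also \cite{Roberts}), and
Bloch \cite{Bloch} and Levine \cite{Levine} carried his method over to higher
Chow groups. For the cycles with modulus of Binda, Kerz and Saito (\cite{BS},
\cite{KS}), the homotopy has to satisfy an inequality of divisors at infinity
as well.

Moving lemmas respecting this inequality were obtained by Krishna and Park
\cite{KP-add} for additive higher Chow groups of smooth projective schemes,
and by Kai \cite{Kai} for those of smooth affine schemes. Kai also treated an
arbitrary modulus, locally in the Nisnevich topology. In \cite{KP}, Krishna
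and Park proved a global moving lemma for projective schemes with very ample
modulus.

\subsection{Main result}
Our purpose is to give a simpler proof of this last theorem. We obtain it in
the following form, whose notation is explained in \S\ref{sec:Recall}.

\begin{thm}\label{thm:Main}
Over an arbitrary field $k$, consider a projective scheme $X$ of pure
dimension $d \ge 1$ and an ample effective Cartier divisor $D \subset X$ whose
complement is smooth. For every $q \ge 0$ and every finite set $\sW$ of
locally closed subsets of $X$, the map
$z^q_{\sW}(X|D,\bullet) \inj z^q(X|D,\bullet)$ is a quasi-isomorphism.
\end{thm}

For $X$ reduced and $D$ very ample, this is \cite[Theorem~1.1]{KP}. We also
recover the refinement with excess functions from \cite[\S 4]{KP}; see
Theorem~\ref{thm:Main-moving}. To our knowledge, the case of an ample divisor
has not been treated before.

\subsection{Outline of the proof}
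The classical method has two stages: one moves cycles on a projective or
affine space by a group action, and one reduces to that case by linear
projection. In \cite{KP}, the first stage requires two blow-ups to verify the
modulus condition, and the second requires projections which are birational
on the given cycle. Both stages take place over a transcendental extension of
$k$, from which one descends by a spreading lemma.

We work directly on the affine scheme $U = X \setminus D \subset \A^N$. Take a
linear projection $\phi: U \to \A^d$ and a vector $b \in k^d$. Our homotopy
replaces a point $x$, at time $t$, by the solutions $x'$ of
\begin{equation}\label{eqn:basic}
\phi(x') + tb = \phi(x).
\end{equation}
The modulus condition is a bound on the poles of $\phi$, and
\eqref{eqn:basic} shows that the poles of $\phi(x')$ are no worse than those
of $\phi(x)$ and $t$. This replaces the blow-ups. Next, \eqref{eqn:basic} is a
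system of $d$ linear equations in the vector $(t, x'-x)$. For general
coefficients, it therefore lowers dimensions by $d$ wherever this vector is
nonzero. The locus $t=0$, $x'=x$ contributes just the original cycle, except
along the ramification locus of $\phi$, so the excess of intersection drops by
one. No separate theorem for projective spaces, birationality statement or
transcendental extension is needed.

The geometric ingredients are classical. The residual cycle of a projection,
its control by secants and tangents, and the induction on the excess belong to
Chow's method (\cite{Chow}, \cite{Roberts},
\cite[Part~I, Chapter~II, \S 3.5]{Levine}). Translation homotopies appear in
\cite{Bloch} and, with modulus, in \cite{KP} and \cite{Kai}. Putting the center
of projection inside the hyperplane of the modulus is taken from \cite{KP}.
Valuations are a familiar tool for modulus pairs (see e.g.\ \cite{KM}), and the
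transfer argument for finite fields is standard. Our contribution is to merge
the two stages into \eqref{eqn:basic} and to read both the modulus condition
and the dimension bounds from this equation. The proof uses no result of
\cite{KP}.

\section{Background on cycles with modulus}\label{sec:Recall}
This section fixes the definitions and lists the general facts that we use.

\subsection{Notations}
Throughout, $X$ is a projective $k$-scheme of pure dimension $d \ge 1$, and
$D \subset X$ is an effective Cartier divisor such that $U = X \setminus D$ is
smooth. Fix an algebraic closure $\ov{k}$ of $k$. We write $|Z|$ for the
support of a cycle $Z$ and put $\dim \emptyset = -\infty$. The homogeneous
coordinates on $\P^r$ are $X_0, \dots, X_r$, and $\A^r$ is the complement of
$H_\infty = \{X_0 = 0\}$.

Put $\square = \A^1 \subset \ov{\square} = \P^1$. Let $y_1, \dots, y_n$ be the
coordinates on $\square^n$, and let $F^\infty_n$ be the divisor
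$\sum_j \{y_j = \infty\}$ on $\ov{\square}^n$. A \emph{face} of $\square^n$ is
obtained by setting some of the coordinates, possibly none, equal to $0$ or
$1$. A morphism and its product with the identity of $\square^n$ are denoted
by the same letter.

\subsection{The cycle complexes}

\begin{defn}[\cite{BS}, \cite{KS}]\label{defn:modulus}
Let $V \subset U \times \square^n$ be closed and integral, and let $\ov{V}^N$
be the normalization of its closure in $X \times \ov{\square}^n$. One says
that $V$ \emph{has modulus $D$} if
$D|_{\ov{V}^N} \le F^\infty_n|_{\ov{V}^N}$. A cycle $Z$ of codimension $q$ on
$U \times \square^n$ is \emph{admissible} if its components have modulus $D$
and
\begin{equation}\label{eqn:face}
\dim\bigl(|Z| \cap (U \times F)\bigr) \le d + \dim F - q
\quad \text{for every face } F.
\end{equation}
The group of these cycles is denoted by $\un{z}^q(X|D,n)$.
\end{defn}

The modulus condition forces $V$ to be closed in $X \times \square^n$, so
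these are the same cycles as in \cite{KP}. Let $\partial_i^\epsilon$ be the
intersection with $\{y_i = \epsilon\}$. The differential of
$\un{z}^q(X|D,\bullet)$ is
$\partial = \sum_i (-1)^i(\partial^0_i - \partial^1_i)$. A cycle is
\emph{degenerate} if it is a sum of pull-backs of admissible cycles along
coordinate projections $\square^n \to \square^{n-1}$. The quotient by the
degenerate cycles is the complex $z^q(X|D,\bullet)$.

\begin{defn}\label{defn:excess}
Given a finite set $\sW$ of locally closed subsets of $X$ and a function
$e: \sW \to \Z_{\ge 0}$, let $\un{z}^q_{\sW,e}(X|D,n)$ consist of the
admissible cycles $Z$ with
\begin{equation}\label{eqn:excess}
\dim\bigl(|Z| \cap (W \times F)\bigr) \le \dim W + \dim F - q + e(W)
\end{equation}
for all $W \in \sW$ and all faces $F$. The images of these groups form a
subcomplex $z^q_{\sW,e}(X|D,\bullet)$ of $z^q(X|D,\bullet)$. We write
$z^q_{\sW}$ for $z^q_{\sW,0}$, and $e-1$ for the function $\max\{e-1,0\}$.
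\end{defn}

If $W$ is not equidimensional, one may prefer to measure codimension in
$W \times F$ locally, or on each component. This amounts to replacing $W$ by
the loci where its local dimension is constant, or by its components. Since
$\sW$ is arbitrary, our results cover these conventions too.

\subsection{Standard facts}\label{sec:facts}
A finite morphism between smooth $k$-schemes of the same pure dimension is
flat \cite[Theorem~23.1]{Mat}. On the level of cycles, finite push-forward and
flat pull-back commute with each other in Cartesian squares
\cite[Proposition~1.7]{Fulton}. Both commute with $\partial^\epsilon_i$ on
cycles that meet $\{y_i = \epsilon\}$ properly
\cite[Proposition~2.3]{Fulton}.

By a \emph{valuation} of a field $L \supset k$ we mean a possibly trivial
valuation $v: L \to \R \cup \{\infty\}$ that vanishes on $k^\times$. It extends
to every finite extension of $L$. If $L$ is the function field of a proper
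integral $k$-scheme, then $v$ has a unique center on that scheme.

\section{The homotopy}\label{sec:Homotopy}
In this section, we fix an integer $m \ge 1$ and a morphism $f: X \to \P^r$
with $f^*(H_\infty) = mD$. Let $\phi = (\phi_1, \dots, \phi_r): U \to \A^r$ be
its restriction. We first express the modulus condition through $\phi$.

For a valuation $v$ of a field $L$ and a vector $a = (a_1, \dots, a_s) \in L^s$,
define the \emph{pole order}
\[
p_v(a) = \max\{0, -v(a_1), \dots, -v(a_s)\}.
\]
It satisfies $p_v(a + a') \le \max\{p_v(a), p_v(a')\}$.

\begin{lem}\label{lem:val}
Let $V \subset U \times \square^n$ be closed and integral, and let $(x,y)$ be
its generic point, regarded as a $k(V)$-valued point. Then $V$ has modulus $D$
if and only if every valuation $v$ of $k(V)$ satisfies
\[
p_v(\phi(x)) \le m \sum_{j=1}^n p_v(y_j).
\]
\end{lem}

\begin{proof}
For a Cartier divisor $E$ on $\ov{V}^N$, let $v(E)$ be the value of $v$ on a
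local equation of $E$ at the center of $v$. If $E \ge 0$, then $v(E) \ge 0$
for all $v$. The converse holds by normality, on taking the valuations of the
prime divisors. Thus the modulus condition says that
$v(mD) \le m\, v(F^\infty_n)$ for all $v$.

Put $\phi_0 = 1$ and choose $0 \le i \le r$ with $v(\phi_i(x))$ minimal. The
center of $v$ maps into the chart $\{X_i \ne 0\}$ of $\P^r$, so $1/\phi_i(x)$
is a local equation of $mD$ there. Hence $v(mD) = p_v(\phi(x))$. In the same
way, $v(\{y_j = \infty\}) = p_v(y_j)$.
\end{proof}

For the rest of this section, assume that $r = d$ and that $U$ is affine. Then
$\phi: U = f^{-1}(\A^d) \to \A^d$ is proper and affine, hence finite, and hence
flat. Fix $b \in k^d$, and write $t$ for the first coordinate of
$\square^{n+1} = \square \times \square^n$. The morphism
\[
\Phi: U \times \square \times \square^n \to \A^d \times \square \times \square^n,
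\qquad (x',t,y) \mapsto (\phi(x') + tb,\, t,\, y),
\]
is $\phi$ followed by an automorphism, so it is finite and flat. Let $\pr$ be
the projection of its target which forgets $t$. For a cycle $Z$ on
$U \times \square^n$ and $\epsilon \in \{0,1\}$, put
\[
h(Z) = \Phi^* \pr^* \phi_*(Z), \qquad
h_\epsilon(Z) = (\phi + \epsilon b)^* \phi_*(Z).
\]
These operations preserve codimension. On $\ov{k}$-points, we have
\begin{equation}\label{eqn:support}
|h(Z)| \subset
\{(x',t,y) \mid \phi(x') + tb = \phi(x) \text{ for some } (x,y) \in |Z|\},
\end{equation}
and the same holds for $|h_\epsilon(Z)|$ with $t = \epsilon$.

\begin{prop}\label{prop:homotopy}
The operator $h$ maps $\un{z}^q(X|D,n)$ to $\un{z}^q(X|D,n+1)$, preserves
degenerate cycles, and satisfies $\partial h + h \partial = h_1 - h_0$.
\end{prop}

\begin{proof}
Each of $\phi_*$, $\pr^*$ and $\Phi^*$ preserves proper intersection with the
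faces, since $\phi$ and $\Phi$ are finite and do not change the cube
coordinates. By \S\ref{sec:facts}, we have $\partial_1^\epsilon h = h_\epsilon$
and $\partial_{i+1}^\epsilon h = h \partial_i^\epsilon$, which gives the
homotopy formula. For the same reason, $h$ commutes with pull-back along the
projection forgetting any $y_j$. So it remains only to check the modulus
condition.

Let $V$ be an integral admissible cycle, and let $V'$ be a component of $h(V)$
with generic point $(x',t,y)$. As $\pr \circ \Phi$ is flat, it maps this point
to the generic point of $\phi(V)$. The map $V \to \phi(V)$ is finite and
surjective. Hence there are a finite extension $L$ of $k(V')$ and an
$L$-valued point $(x,y)$ of $V$, lying over the generic point, such that
$\phi(x') + tb = \phi(x)$.

Extend a given valuation $v$ of $k(V')$ to $L$. Applying Lemma~\ref{lem:val}
to $V$ and to the restriction of $v$ to $k(V) \subset L$, we get
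\[
p_v(\phi(x')) \le \max\{p_v(t),\, p_v(\phi(x))\}
\le m \Bigl( p_v(t) + \sum_{j=1}^n p_v(y_j) \Bigr).
\]
By the same lemma, $V'$ has modulus $D$.
\end{proof}

Thus the identity of $\un{z}^q(X|D,\bullet)$ is homotopic to the map $\tau$
given by
\begin{equation}\label{eqn:tau}
\tau(Z) = Z + \partial h(Z) + h(\partial Z) = h_1(Z) - (\phi^*\phi_*(Z) - Z).
\end{equation}
The last term is the residual cycle. To locate it, let $R \subset U$ be the
closed subset where $\phi$ is not \'etale.

\begin{lem}\label{lem:residual}
Every $\ov{k}$-point $(x',y)$ of the support of $\phi^*\phi_*(Z) - Z$ has at
least one of the following properties.
\begin{enumerate}
\item There is a point $(x,y) \in |Z|$ with $x \ne x'$ and $\phi(x) = \phi(x')$.
\item $(x',y) \in |Z|$ and $x' \in R$.
\end{enumerate}
\end{lem}

\begin{proof}
The support lies in $\phi^{-1}(\phi(|Z|))$, which settles the case $x' \in R$.
Put $U' = U \setminus R$ and $P = U \times_{\A^d} U'$, with projections $\pr_1$
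and $\pr_2$. Since $\phi$ is separated and is \'etale on $U'$, the diagonal
copy of $U'$ is open and closed in $P$. Let $P'$ be its complement. Base change
gives, on $U' \times \square^n$,
\[
\phi^*\phi_*(Z) = \pr_{2*}\pr_1^*(Z)
= Z + \pr_{2*}\bigl(\pr_1^*(Z)|_{P' \times \square^n}\bigr).
\]
So (1) holds when $x' \notin R$.
\end{proof}

\section{Moving lemma for ample modulus}\label{sec:Moving}
We now assume that $D$ is ample, and show that a general choice of $\phi$ and
$b$ lowers the excess. Choose $m \ge 1$ with $mD$ very ample, and an embedding
$X \inj \P^N$ in which $H_\infty$ cuts out $mD$. Then $U$ is closed in $\A^N$.

Let $\M$ be the affine space of $d \times (N+1)$ matrices over $\ov{k}$. We
write its points as $M = (b \mid A)$, where $b$ is the first column. A property
holds for \emph{general} $M$ if it holds on a dense open subset of $\M$.

\begin{lem}\label{lem:general}
Let $Y$ be a $\ov{k}$-scheme of finite type and let $w: Y \to \P^N_{\ov{k}}$ be
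a morphism. For general $M$, the closed subset
$Y^M = \{a \in Y \mid M w(a) = 0\}$ has dimension at most $\dim Y - d$. In
particular, it is empty if $\dim Y < d$.
\end{lem}

\begin{proof}
The pairs $(a,M)$ with $M w(a) = 0$ form a vector bundle of rank $\dim \M - d$
over $Y$. The sets $Y^M$ are the fibers of the projection from its total space
to $\M$, and the general fiber has dimension at most
$(\dim Y + \dim \M - d) - \dim \M$.
\end{proof}

\begin{prop}\label{prop:move}
Let $Z \in \un{z}^q_{\sW,e}(X|D,n)$. There is a dense open subset
$\Omega_Z \subset \M$ such that every $M = (b \mid A) \in \Omega_Z$ with entries
in $k$ has the following properties.
\begin{enumerate}
\item The map $\phi(x) = Ax$ on $U$ extends to a morphism $f: X \to \P^d$ with
$f^*(H_\infty) = mD$. Hence $\phi$ and $b$ define operators $h$ and $\tau$.
\item $h(Z) \in \un{z}^q_{\sW,e}(X|D,n+1)$.
\item $\tau(Z) \in \un{z}^q_{\sW,e-1}(X|D,n)$.
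\end{enumerate}
The same $\Omega_Z$ works after base change to any finite extension of $k$ in
$\ov{k}$.
\end{prop}

\begin{proof}
We obtain $\Omega_Z$ from finitely many applications of
Lemma~\ref{lem:general}. They involve only the sets $X$, $D$, $W$ and $|Z|$
over $\ov{k}$, which will give the last assertion. All sets below are taken
over $\ov{k}$.

First apply the lemma to $D \subset H_\infty$, which has dimension $d-1$. For
general $M$, the form $X_0$ and the $d$ linear forms in $X_1, \dots, X_N$ given
by $A$ then have no common zero on $X$. This proves (1).

The cycles $h(Z)$ and $\tau(Z)$ are admissible by
Proposition~\ref{prop:homotopy}, so we need only verify \eqref{eqn:excess}. Fix
$W \in \sW$ and a face $F \subset \square^n$, and put
\[
c = \dim W + \dim F - q, \qquad B = |Z| \cap (W \times F).
\]
By hypothesis, $\dim B \le c + e(W)$. For each face $G = \{0\}, \{1\}, \square$
of $\square$, let
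\[
Y_G \subset \bigl(|Z| \cap (U \times F)\bigr) \times (W \cap U) \times G
\]
be the open set of points $((x,y),x',t)$ with $(t, x'-x) \ne 0$. By
\eqref{eqn:face}, we have $\dim Y_G \le d + c + \dim G$. Apply the lemma to the
morphism $w = (t : x'-x)$ from $Y_G$ to $\P^N$. The equation $Mw = 0$ is exactly
$\phi(x') + tb = \phi(x)$. Let $C_G$ be the closure of the image of $Y_G^M$
under the projection to $(x',t,y)$. For general $M$, we get
\begin{equation}\label{eqn:count}
\dim C_G \le c + \dim G.
\end{equation}

By \eqref{eqn:support}, a point $(x',t,y)$ of
$|h(Z)| \cap (W \times G \times F)$ either lies in $C_G$, or has $t = 0$ and
$(x',y) \in B$. This intersection therefore has dimension at most
$c + \dim G + e(W)$, proving (2).

For (3), choose a point $(x,y)$ on each irreducible component of $B$. Since $U$
is smooth, the projectivized tangent space $\P(T_xU) \subset H_\infty$ has
dimension $d-1$. By the lemma, $A$ is injective on $T_xU$ for general $M$, so
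that $\phi$ is \'etale at $x$. Thus $R \times F$ contains no component of $B$,
and
\begin{equation}\label{eqn:ram}
\dim\bigl(B \cap (R \times F)\bigr) \le c + e(W) - 1.
\end{equation}
Regard $C_{\{0\}}$ and $C_{\{1\}}$ as subsets of $U \times F$. Applying
\eqref{eqn:support} to the term $h_1(Z)$ of \eqref{eqn:tau}, and
Lemma~\ref{lem:residual} to the residual term, we find
\[
|\tau(Z)| \cap (W \times F) \subset
C_{\{1\}} \cup C_{\{0\}} \cup \bigl(B \cap (R \times F)\bigr).
\]
By \eqref{eqn:count} and \eqref{eqn:ram}, the right side has dimension at most
$c + \max\{e(W) - 1, 0\}$.
\end{proof}

We can now prove the moving lemma, in a form that contains
Theorem~\ref{thm:Main}.

\begin{thm}\label{thm:Main-moving}
Let $k$, $X$, $D$ and $\sW$ be as in Theorem~\ref{thm:Main}. For every function
$e: \sW \to \Z_{\ge 0}$, both inclusions
\[
z^q_{\sW,e-1}(X|D,\bullet) \inj z^q_{\sW,e}(X|D,\bullet)
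\quad \text{and} \quad
z^q_{\sW}(X|D,\bullet) \inj z^q(X|D,\bullet)
\]
are quasi-isomorphisms.
\end{thm}

\begin{proof}
Condition \eqref{eqn:excess} is vacuous for the constant function $e = q$. The
second inclusion is therefore a composite of inclusions of the first kind, and
it suffices to show that $Q = z^q_{\sW,e}/z^q_{\sW,e-1}$ is acyclic.

Represent a class $\alpha \in H_n(Q)$ by $Z \in \un{z}^q_{\sW,e}(X|D,n)$. Then
$\partial Z = Z' + Z''$, where $Z' \in \un{z}^q_{\sW,e-1}(X|D,n-1)$ and $Z''$ is
degenerate. Apply Proposition~\ref{prop:move} to $(Z,e)$ and $(Z',e-1)$, and put
$\Omega = \Omega_Z \cap \Omega_{Z'}$. (If $n=0$, take $Z' = Z'' = 0$ and
$\Omega = \Omega_Z$.)

Suppose that $\Omega$ contains a matrix with entries in $k$, as it does when $k$
is infinite. For this matrix, $h(Z)$ lies in $\un{z}^q_{\sW,e}(X|D,n+1)$, and
\eqref{eqn:tau} reads
\[
Z + \partial h(Z) = \tau(Z) - h(Z') - h(Z'').
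\]
The first two terms on the right lie in $\un{z}^q_{\sW,e-1}(X|D,n)$, and the
third is degenerate. Hence $\alpha = 0$.

Now let $k$ be finite. Let $k_s \subset \ov{k}$ be its extension of degree $s$,
and let $\pi: X_{k_s} \to X$ be the projection. If $V'$ is an integral closed
subscheme of $U_{k_s} \times \square^n$ with image $V$, the valuations of $k(V)$
are exactly the restrictions of those of $k(V')$. By Lemma~\ref{lem:val} for the
embedding $X \inj \P^N$, the modulus conditions for $V$ and $V'$ are equivalent.
As $\pi$ is finite and flat, $\pi^*$ and $\pi_*$ also respect \eqref{eqn:face},
\eqref{eqn:excess}, the differential and the degenerate cycles. They thus give
maps between $Q$ and its analogue over $k_s$, with $\pi_*\pi^* = s$.

Choose a nonzero polynomial vanishing on $\M \setminus \Omega$. Once the
cardinality of $k_s$ exceeds its degree, it cannot vanish on all matrices with
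entries in $k_s$. The previous case then gives $\pi^*(\alpha) = 0$, so
$s\alpha = 0$. This holds for two consecutive values of $s$, and hence
$\alpha = 0$.
\end{proof}

\section{Remarks}\label{sec:Remarks}
We end with two comments on the ample case.

\subsection{Contravariance}
The construction in \cite[\S 5.1]{KP} of pull-back maps along morphisms
$Y \to X$ uses the very ampleness of $D$ only through the moving lemma. By
Theorem~\ref{thm:Main}, it applies to ample $D$ as well.

\subsection{Why ampleness suffices}
Krishna and Park observe in \cite[\S 5.3]{KP} that an ample divisor need not be
the pull-back of a divisor under any map $X \to \P^d$. Their example is a point
on an elliptic curve. This obstructs their reduction to a cycle complex with
modulus on $\P^d$. It does not affect our argument, which needs only a multiple
$mD$ to be a pull-back. We never require the intermediate cycle $\phi_*(Z)$ to
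have modulus $H_\infty$.

For instance, let $D$ be the origin of an elliptic curve $X$ over $k = \ov{k}$.
In \S\ref{sec:Homotopy}, take $m = 2$, let $\phi$ be the Weierstrass
$x$-coordinate, and let $b \ne 0$. For a closed point $P \in U$, the cycle
$h([P])$ is the graph of $t = (\phi(P) - \phi)/b$. It has modulus $D$ because
$t$ has a pole at the origin. It moves $[P]$ to $[P'] + [-P'] - [-P]$, where
$\phi(P') = \phi(P) - b$.

\end{document}
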